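\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\TV}{\textnormal{\tiny TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Cutoffs for products with moderate growth]{Cutoffs for products of random walks with moderate growth: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kumagai proved that, for products of random walks on finite groups with moderate growth, the total variation cutoff is equivalent to the pre-cutoff, to Peres' product condition and to an explicit condition on the diameters. We give a short, self-contained proof of their theorem. It uses the spectral theorem and the inequalities of Cauchy--Schwarz and Chebyshev, and it treats continuous time and lazy discrete time together. It also locates the cutoff: if $\lambda_i$ are the weighted spectral gaps of the factors, then every mixing time lies within $O(1/\min_i\lambda_i)$ of the solution $\tau$ of $\sum_ie^{-2\lambda_i\tau}=1$.
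\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a probability on a finite group $G$, let $U$ be the uniform distribution and let $id$ be the identity. The random walk $(G,Q,U)$ has transition matrix $K(x,y)=Q(x^{-1}y)$, and its continuous time version has semigroup $H_t=e^{-t(I-K)}$. All walks below are symmetric, that is, $Q(x)=Q(x^{-1})$. The total variation and the mixing time are
\[
 d_{\TV}(t)=\max_{W\subset G}\{K^t(id,W)-U(W)\},\qquad
 T_{\TV}(\epsilon)=\min\{t\ge 0\,|\,d_{\TV}(t)\le\epsilon\},
\]
where $t$ is an integer. With $H_t$ in place of $K^t$ and $t$ real, they are written $d^{(c)}_{\TV}$ and $T^{(c)}_{\TV}$.

Let $E$ be the support of $Q$ and let $E^m$ be the set of products of $m$ elements of $E$, with $E^0=\{id\}$. Put $V(m)=|E^m|$. We always assume that the diameter $\rho=\min\{m\ge1\,|\,E^m=G\}$ is finite. Given $A,d>0$, the group $G$ has $(A,d)$-moderate growth with respect to $E$ if
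\[
 V(m)\ge\frac{|G|}{A}\left(\frac m\rho\right)^d,\quad\forall\, 1\le m\le\rho.
\]
Cycles and Heisenberg groups with their usual generators are examples. Diaconis and Saloff-Coste \cite{DS94} showed that, when $id\in E$, such a walk converges on the time scale $\rho^2$. Their upper and lower bounds on $d_{\TV}(t)$ are exponential in $t/\rho^2$, with different constants in the exponent.

Next, consider walks $(G_i,Q_i,U_i)_{i=1}^k$ and a positive probability vector $(p_1,\dots,p_k)$. Their product is the walk on $G_1\times\cdots\times G_k$ which, at each step, selects coordinate $i$ with probability $p_i$ and moves it according to $Q_i$. Thus
\begin{equation}\label{eq-prod}
 I-K=\sum_{i=1}^kp_i(I-K_i),
\end{equation}
where $K_i$ acts on the $i$th coordinate. A family of walks indexed by $n$ has a cutoff if $T_{n,\TV}(\epsilon)/T_{n,\TV}(\delta)\ra1$ for all $\epsilon,\delta\in(0,1)$. In discrete time, one also asks that $T_{n,\TV}(\epsilon)\ra\infty$ for some $\epsilon$.

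In \cite{CK17}, Chen and Kumagai characterized the cutoff for products of walks with moderate growth. Their proof passes from discrete to continuous time by \cite{CS13}, from the total variation to the Hellinger distance by \cite{CK16}, and from there to a cutoff criterion for Laplace transforms \cite{CHS16}. The bounds of \cite{DS94} determine the decay rates only up to constant factors, so a further argument is needed to get a cutoff rather than a pre-cutoff. This is supplied by a submultiplicativity inequality for the Hellinger distance.

The purpose of this note is to prove their theorem without any of these tools. The idea is to keep the true spectral gaps of the factors until the last step. The upper and lower bounds then involve the same sum of exponentials, and the cutoff can be read off. Table \ref{tab-scheme} shows the whole argument.

\begin{table}[h]
\caption{Outline of the proof}\label{tab-scheme}
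\begin{center}
\begin{tabular}{l}
{\bf Moderate growth}\\
\qquad$\Downarrow$\quad(counting eigenvalues, Proposition \ref{p-one})\\
{\bf Each factor is governed by its spectral gap}\\
\qquad$\Downarrow$\quad(Chebyshev and Cauchy--Schwarz, Theorem \ref{t-bound})\\
{\bf Mixing time $=\tau+O(\text{relaxation time})$}\\
\qquad$\Downarrow$\quad(comparing gaps with diameters, Subsection \ref{ss-main})\\
{\bf The theorem of Chen and Kumagai}
\end{tabular}
\end{center}
\end{table}

The ingredients are classical. That sums of exponentials govern tuples of independent processes is the theme of Barrera, Lachaud and Ycart \cite{BLY06}, which is the closest precedent for our approach; see also \cite[Chapter 20]{LPW09} and the $L^1$ to $L^2$ reduction of Lubetzky and Sly \cite{LS14}. The lower bound is the second moment method with eigenfunctions, as in Diaconis \cite{D88} and Wilson \cite{W04}. The treatment of negative eigenvalues through the trace of an odd power is due to Diaconis and Saloff-Coste \cite{DS93}. Proposition \ref{p-one} is in substance contained in \cite{DS94}. We reprove it with an eigenvalue count of the kind found by Lyons and Oveis Gharan \cite{LO18}, obtained here from the local Poincar\'e inequality used in \cite{DS96}. What we add is the observation that these ingredients give matching bounds, in both time settings, under the hypotheses of \cite{CK17}.

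Several general cutoff criteria have appeared since \cite{CK17}. Hermon, Huang and Salez \cite{HHS26} and Blachar, Hermon and Salez \cite{BHS26} derive the cutoff from the product condition on nilpotent and on abelian groups, under restrictions on the generators. The groups here need not be nilpotent. Pedrotti and Salez \cite{PS26} bound the window of a continuous time process by the inverse of a local Poincar\'e constant. To apply their result here, one would have to estimate that constant, and the diameter condition and the discrete time case would still remain. We know of no other proof of the full theorem of \cite{CK17}.

Section \ref{s-main} states the results, together with an application and an example. Section \ref{s-proofs} proves them, and the appendix contains a small lemma that is needed only when $id\notin E$. No result from the papers cited above is used in the proofs.

For positive sequences, $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from $0$ and $\infty$, and $a_n\sim b_n$ means that $a_n/b_n\ra1$. Constants in $O(\cdot)$ do not depend on $n$. The spectral gap of a walk on a nontrivial group is the smallest nonzero eigenvalue of $I-K$.

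\section{Main theorems and applications}\label{s-main}

\subsection{Framework and main theorems}

We begin with the weak form of cutoff used in \cite{CK17}.

\begin{defn}\label{d-pre}
A family of walks has a pre-cutoff if, for some constants $b>a>0$ and some sequence $s_n>0$,
\[
 \lim_{n\ra\infty}d_{n,\TV}(\lceil bs_n\rceil)=0,\qquad
 \liminf_{n\ra\infty}d_{n,\TV}(\lfloor as_n\rfloor)>0.
\]
In continuous time, $d^{(c)}_{n,\TV}$ is used and the rounding is omitted.
\end{defn}

Let $\mathcal F=\{(G_{n,i},Q_{n,i},U_{n,i})\}$ and $\mathcal P=\{p_{n,i}\}$, where $1\le i\le k_n$ and $n\ge1$, be triangular arrays of symmetric walks and of positive numbers. Put $q_n=\sum_ip_{n,i}$. The $n$th member of the family $\mathcal F^{\mathcal P}$ is the product of the $n$th row of $\mathcal F$ with weights $p_{n,i}/q_n$, and $\mathcal F^{\mathcal P}_c$ is the corresponding family in continuous time. No product is allowed to be the trivial group, for which the lower bound in (1) below would fail. Write $E_{n,i}$ and $\rho_{n,i}$ for the supports and the diameters. We assume the following, with positive constants $A,d,\eta,C,N$ independent of $n$ and $i$.
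\begin{itemize}
\item[(H1)] $G_{n,i}$ has $(A,d)$-moderate growth with respect to $E_{n,i}$, and $Q_{n,i}\ge\eta$ on $E_{n,i}$.
\item[(H2)] There are $0<\ell_{n,1}\le\cdots\le\ell_{n,k_n}$ with $\ell_{n,i}/C\le p_{n,i}/(q_n\rho_{n,i}^2)\le C\ell_{n,i}$.
\item[(H3)] $G_{n,1}$ is nontrivial for large $n$, and each row has fewer than $N$ trivial groups, where $N$ is an integer.
\end{itemize}

\begin{thm}[{Chen and Kumagai \cite[Theorem 2.3]{CK17}}]\label{t-main}
Assume \textnormal{(H1)--(H3)} and put $t_n=\max_{1\le i\le k_n}\log(i+1)/\ell_{n,i}$.
\begin{itemize}
\item[(1)] If $k_n=O(1)$, then $\mathcal F^{\mathcal P}_c$ has no pre-cutoff, and there are $a_0>0$ and $\sigma_2>\sigma_1>0$ such that
\[
 1-\exp\{-e^{-a\sigma_2}\}\le d^{(c)}_{n,\TV}(at_n)\le1-\exp\{-e^{-a\sigma_1}\},\quad\forall\, a>a_0,\ n\ge1.
\]
\item[(2)] If $k_n\ra\infty$, then these five statements are equivalent.
\begin{itemize}
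\item[(i)] $\mathcal F^{\mathcal P}_c$ has a cutoff.
\item[(ii)] $\mathcal F^{\mathcal P}_c$ has a pre-cutoff.
\item[(iii)] $t_n\ell_{n,1}\ra\infty$.
\item[(iv)] $T^{(c)}_{n,\TV}(\epsilon)\ell_{n,1}\ra\infty$ for every $\epsilon\in(0,1)$.
\item[(v)] $T^{(c)}_{n,\TV}(\epsilon)\ell_{n,1}\ra\infty$ for some $\epsilon\in(0,1)$.
\end{itemize}
When they hold, $T^{(c)}_{n,\TV}(\epsilon)\asymp t_n$ and $T^{(c)}_{n,\TV}(\epsilon)-T^{(c)}_{n,\TV}(\delta)=O(1/\ell_{n,1})$ for all $\epsilon,\delta\in(0,1)$.
\end{itemize}
If every $E_{n,i}$ contains $id$, then \textnormal{(2)} is also true for $\mathcal F^{\mathcal P}$ and $T_{n,\TV}$.
\end{thm}

\begin{rem}
Instead of (H3), \cite{CK17} assumes that $\rho_{n,1}\ge4$ for large $n$, and that either $k_n=O(1)$ or $\rho_{n,i}\ge4$ for all $n$ and all large $i$. These assumptions imply (H3), because the trivial group has $\rho=1$.
\end{rem}

Theorem \ref{t-main} will follow from an estimate for a single product. In the setting of (\ref{eq-prod}), let $J=\{i\,|\,G_i\text{ is nontrivial}\}$ and suppose that $J\neq\emptyset$. For $i\in J$, let $\gamma_i$ be the spectral gap of $(G_i,Q_i,U_i)$, and set
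\begin{equation}\label{eq-S}
 \lambda_i=p_i\gamma_i,\qquad\lambda=\min_{i\in J}\lambda_i,\qquad S(t)=\sum_{i\in J}e^{-2\lambda_it}.
\end{equation}
Let $\tau\ge0$ be the unique solution of $S(\tau)=1$.

\begin{thm}\label{t-bound}
Suppose that each $G_i$ has $(A,d)$-moderate growth with respect to the support $E_i$ of $Q_i$, and that $Q_i\ge\eta$ on $E_i$. Then there is $C_0=C_0(A,d,\eta)$ such that the product satisfies
\begin{equation}\label{eq-bound}
 1-12e^{2\lambda(t-\tau)}\le d^{(c)}_{\TV}(t)\le C_0e^{-\eta\lambda(t-\tau)},\quad\forall\, t\ge0.
\end{equation}
If every $E_i$ contains $id$, the same bounds hold for $d_{\TV}(t)$ at all integers $t\ge0$.
\end{thm}

\begin{rem}\label{r-time}
Whenever the cutoff in Theorem \ref{t-main} occurs, (\ref{eq-bound}) shows that the mixing times of the $n$th product are asymptotic to its value $\tau_n$ of $\tau$. In \cite{CK17}, only their order was obtained; see Remark 2.4(2) there.
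\end{rem}

\subsection{An application and an example}

The second main theorem of \cite{CK17} is a special case of Theorem \ref{t-main} as stated above. Given symmetric walks $\mathcal G=(G_n,Q_n,U_n)_{n\ge1}$ and positive numbers $\mathcal P=(p_n)_{n\ge1}$, put $q_n=p_1+\cdots+p_n$. Let the $n$th member of $\mathcal G^{\mathcal P}$ be the product of the first $n$ walks with weights $p_i/q_n$.

\begin{cor}[{\cite[Theorem 2.5]{CK17}}]\label{c-seq}
Suppose that the walks in $\mathcal G$ satisfy \textnormal{(H1)}, that only finitely many $G_n$ are trivial, and that $p_n/\rho_n^2\asymp\ell_n$.
\begin{itemize}
\item[(1)] For non-decreasing $\ell_n$, put $u_n=\max_{i\le n}\log(i+1)/\ell_i$. The family $\mathcal G^{\mathcal P}_c$ has a cutoff exactly when $u_n\ra\infty$.
\item[(2)] For non-increasing $\ell_n$, put $u_n=\max_{i\le n}\log(i+1)/\ell_{n-i+1}$. The family $\mathcal G^{\mathcal P}_c$ has a cutoff exactly when $u_n\ell_n\ra\infty$.
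\end{itemize}
When there is a cutoff, the mixing times have order $u_nq_n$. If every $E_n$ contains $id$, the same is true for $\mathcal G^{\mathcal P}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{t-main}(2), discarding finitely many $n$. For (1), take $\ell_{n,i}=\ell_i/q_n$. If $G_1$ is trivial, first exchange it with the first nontrivial factor, which changes only the constant in (H2). For (2), list the factors in reverse order and take $\ell_{n,i}=\ell_{n-i+1}/q_n$. In both cases $t_n=u_nq_n$.
\end{proof}

\begin{ex}
Let $G_n=\mathbb Z_{n+2}$, $Q_n(0)=1/2$, $Q_n(\pm1)=1/4$ and $p_n=n^2$. Corollary \ref{c-seq} applies with $\ell_n=1$ and gives a cutoff. Here $p_i\gamma_i=i^2\sin^2(\pi/(i+2))\ra\pi^2$ and $q_n\sim n^3/3$. By Remark \ref{r-time}, the mixing times are asymptotic to $n^3\log n/(6\pi^2)$, in both discrete and continuous time.
\end{ex}

\section{Proofs of the main theorems}\label{s-proofs}

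\subsection{The spectrum of a single factor}

Moderate growth enters only through the following proposition.

\begin{prop}\label{p-one}
Let $(G,Q,U)$ be a symmetric walk on a nontrivial group. Suppose that $G$ has $(A,d)$-moderate growth with respect to the support $E$ of $Q$, and that $Q\ge\eta$ on $E$. Let $0=\theta_0<\theta_1\le\theta_2\le\cdots$ be the eigenvalues of $I-K$. Then there is $B=B(A,d,\eta)>1$ such that
\[
 \frac1{B\rho^2}\le\theta_1\le\frac B{\rho^2}\qquad\text{and}\qquad
 \sum_{j\ge1}e^{-\theta_jt}\le Be^{-\theta_1t},\quad\forall\, t\ge1/\theta_1.
\]
\end{prop}

\begin{proof}
Since $V(0)=1\ge\eta V(1)$ and $\lfloor u\rfloor\ge u/2$ for $u\ge1$, moderate growth gives
\begin{equation}\label{eq-vol}
 \frac{V(\lfloor u\rfloor)}{|G|}\ge\frac\eta A\left(\frac u{2\rho}\right)^d,\quad\forall\, 0<u\le\rho.
\end{equation}
The translations $R_xf(y)=f(yx)$ are isometries of $L^2(U)$, and
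\begin{equation}\label{eq-dir}
 \langle f,(I-K)f\rangle=\frac12\sum_{s\in E}Q(s)\|f-R_sf\|^2.
\end{equation}

\emph{Lower bound on $\theta_j$.} Let $(\psi_j)$ be an orthonormal eigenbasis, and let $M_r$ be the average of $R_x$ over $x\in E^r$. By (\ref{eq-dir}), $\|\psi_j-R_s\psi_j\|\le\sqrt{2\theta_j/\eta}$ for $s\in E$. The triangle inequality then gives
\[
 \|\psi_j-M_r\psi_j\|\le r\sqrt{2\theta_j/\eta}.
\]
Fix $j\ge1$ and put $u=\sqrt{\eta/(8\theta_j)}$. As $M_\rho\psi_j=0$, the last display shows that $u\le\rho/2$. For $r=\lfloor u\rfloor$, it also shows that $\|M_r\psi_i\|\ge1/2$ for all $i\le j$. The matrix $M_r$ has $|G|V(r)$ nonzero entries, all equal to $1/V(r)$. Computing its Hilbert--Schmidt norm and using (\ref{eq-vol}), we get
\[
 \frac j4\le\sum_i\|M_r\psi_i\|^2=\frac{|G|}{V(r)}\le\frac A\eta\left(\frac{32\rho^2\theta_j}\eta\right)^{d/2}.
\]
Hence $\theta_j\ge cj^{2/d}/\rho^2$ with $c=c(A,d,\eta)>0$.

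\emph{Upper bound on $\theta_1$.} Let $f(x)=\min\{m\ge0\,|\,x\in E^m\}$ be the word length, and let $D=f(z)$ be its maximum. Then $D\le\rho\le3D$ by Lemma \ref{l-diam}. For $r=\lfloor D/4\rfloor$, we have $f\le D/4$ on $E^r$ and $f\ge3D/4$ on $zE^r$. By (\ref{eq-vol}), each of these sets has $U$-measure at least $v=24^{-d}\eta/A$, so $\Var_Uf\ge v^2D^2/4$. Since $|f-R_sf|\le1$ for $s\in E$, the form (\ref{eq-dir}) is at most $1/2$. Therefore $\theta_1\le2/(vD)^2\le18/(v\rho)^2$.

Together, the two bounds give $\theta_j/\theta_1\ge c'j^{2/d}$ with $c'=cv^2/18$. Thus, for $t\ge1/\theta_1$,
\[
 \sum_{j\ge1}e^{-(\theta_j-\theta_1)t}\le\sum_{j\ge1}e^{1-\theta_j/\theta_1}\le\sum_{j=1}^\infty e^{1-c'j^{2/d}}<\infty.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t-bound}}

To treat both time settings at once, let
\[
 P_t=H_t,\quad w_t(\theta)=e^{-\theta t},\qquad\text{or}\qquad P_t=K^t,\quad w_t(\theta)=(1-\theta)^t.
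\]
In either case $P_t=w_t(I-K)$. Put $\mu_t=P_t(id,\cdot)$, and let $\Delta(t)$ be the total variation distance between $\mu_t$ and $U$. By (\ref{eq-prod}), products of eigenfunctions of the factors form an eigenbasis of $I-K$, and the eigenvalues add with weights $p_i$. In particular, $\lambda$ is the spectral gap of the product. Since $\gamma_i\le2$, we also have $\sum_{i\in J}\lambda_i\le2$.

\begin{proof}[Proof of the lower bound]
For $i\in J$, take a real eigenfunction $\varphi_i$ of $I-K_i$ with eigenvalue $\gamma_i$. Left translations commute with $K_i$, so after translating and rescaling we may assume that
\[
 \varphi_i(id)=1=\max|\varphi_i|.
\]
Regard $\varphi_i$ as a function on the product. For $i\ne j$,
\[
 \mu_t(\varphi_i)=w_t(\lambda_i),\qquad\mu_t(\varphi_i\varphi_j)=w_t(\lambda_i+\lambda_j),\qquad U(\varphi_i)=U(\varphi_i\varphi_j)=0.
\]
Testing against a single $\varphi_i$ gives a bound that we record for later use:
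\begin{equation}\label{eq-gap}
 \Delta(t)\ge\tfrac12|w_t(\lambda)|.
\end{equation}

Now let $J_0=\{i\in J\,|\,\lambda_i\le1/2\}$ and
\[
 F=\sum_{i\in J_0}w_t(\lambda_i)\varphi_i,\qquad s=\sum_{i\in J_0}w_t(\lambda_i)^2.
\]
Then $\mu_t(F)=s$ and $U(F)=0$. For $a,b\in[0,1/2]$ we have $0\le1-a-b\le(1-a)(1-b)$, so $w_t(a+b)\le w_t(a)w_t(b)$ in both time settings. Hence distinct $\varphi_i$ with $i\in J_0$ have non-positive covariances, under $\mu_t$ and under $U$. As $|\varphi_i|\le1$ and the coefficients of $F$ are positive, both variances of $F$ are at most $s$. If $s>0$, Chebyshev's inequality for the event $\{F>s/2\}$ yields
\[
 \Delta(t)\ge1-8/s.
\]

It remains to compare $s$ with $S(t)$. For $a\in[0,1/2]$ and integers $m\ge0$,
\[
 (1-a)^m\ge e^{-am}(1-a^2)^m\ge e^{-am}(1-a^2m)\ge e^{-am}-a.
\]
So $w_t(\lambda_i)^2\ge e^{-2\lambda_it}-\lambda_i$ for $i\in J_0$, while $e^{-2\lambda_it}\le2\lambda_i$ for $i\in J\setminus J_0$. Summing gives $s\ge S(t)-4$. It follows that $\Delta(t)\ge1-12/S(t)$, this being trivial when $S(t)\le12$. For $t\le\tau$ we have $S(t)\ge e^{2\lambda(\tau-t)}$, which proves the lower bound in (\ref{eq-bound}). For $t>\tau$ that bound is negative.
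\end{proof}

\begin{proof}[Proof of the upper bound]
The matrix $P_{2t}$ has constant diagonal, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-l2}
 4\Delta(t)^2\le|G|\sum_y\mu_t(y)^2-1=\tr P_{2t}-1=\sum_{\theta\ne0}w_t(\theta)^2,
\end{equation}
where $\theta$ runs over the eigenvalues of $I-K$ with multiplicity. Put $t_0=\tau+1/\lambda$. Then $2p_it_0\ge1/\gamma_i$ for $i\in J$, and Proposition \ref{p-one} yields
\[
 \tr H_{2t_0}=\prod_{i\in J}\tr e^{-2p_it_0(I-K_i)}\le\prod_{i\in J}\left(1+Be^{-2\lambda_it_0}\right)\le e^{BS(t_0)}\le e^B.
\]
We claim that, in either time setting, there is a time $t_*\le\tau+5/\lambda$ such that
\begin{equation}\label{eq-claim}
 \tr P_{2t_*}\le2e^B,\qquad\text{and}\qquad|w_t(\theta)|\le e^{-\eta\theta t}\ \text{ for all $t$ and all eigenvalues $\theta$}.
\end{equation}
In continuous time, take $t_*=t_0$. In discrete time, take $t_*=m+1$ with $m=\lceil t_0\rceil$; then $t_*\le\tau+5/\lambda$ because $\lambda\le2$. Let $\beta=1-\theta$ run over the eigenvalues of $K$. Since $\tr K^{2m+1}\ge0$ and $\beta\le e^{-\theta}$,
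\[
 \tr K^{2m+2}\le\sum_\beta\left(|\beta|^{2m+1}+\beta^{2m+1}\right)=2\sum_{\beta>0}\beta^{2m+1}\le2\tr H_{2m}\le2e^B.
\]
Moreover $K(x,x)\ge\eta$, so $\beta\ge2\eta-1$. Hence $|\beta|\le\max\{1-\theta,1-2\eta\}\le1-\eta\theta\le e^{-\eta\theta}$, and the claim is proved.

By (\ref{eq-l2}) and (\ref{eq-claim}), $\Delta(t)\le e^{B/2}e^{-\eta\lambda(t-t_*)}$ for $t\ge t_*$. This also holds for $t<t_*$, where the right side exceeds $1$. The upper bound follows with $C_0=e^{5+B/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}\label{ss-main}

Let $J_n$, $\lambda_{n,i}$, $\lambda_n$, $S_n$, $\tau_n$ and $\Delta_n$ be the objects defined above for the $n$th product. Let $T_n$ be its mixing time in the time setting under consideration. Solving (\ref{eq-bound}) for $t$, and using $1\le2/\lambda_n$ to absorb rounding, we obtain
\begin{equation}\label{eq-mix}
 T_n(\epsilon)=\tau_n+O(1/\lambda_n),\quad\forall\,\epsilon\in(0,1).
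\end{equation}
We first translate $\lambda_n$ and $\tau_n$ into diameters by showing that
\begin{equation}\label{eq-order}
 \lambda_n\asymp\ell_{n,1},\qquad t_n\asymp\tau_n+1/\lambda_n.
\end{equation}
It suffices to consider large $n$, so that $1\in J_n$. With $L=BC$, Proposition \ref{p-one} and (H2) give $\ell_{n,i}/L\le\lambda_{n,i}\le L\ell_{n,i}$ for $i\in J_n$. This proves the first relation. Next, $S_n(Lt_n)\le\sum_{i\ge1}(i+1)^{-2}<1$, so $\tau_n\le Lt_n$; also $1/\ell_{n,1}\le t_n/\log2$. Conversely, by (H3), at least $\max\{1,i-N+1\}\ge i/N$ of the indices $1,\dots,i$ lie in $J_n$. Hence
\[
 1=S_n(\tau_n)\ge\frac{i+1}{2N}\,e^{-2L\ell_{n,i}\tau_n},\quad\forall\, 1\le i\le k_n.
\]
Taking logarithms gives $t_n\le2L\tau_n+\log(2N)/\ell_{n,1}$, which completes the proof of (\ref{eq-order}).

\begin{proof}[Proof of \textnormal{(2)}, in both time settings]
As $\lambda_n\le2/|J_n|\ra0$, (\ref{eq-gap}) gives
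\begin{equation}\label{eq-gap2}
 \Delta_n(t)\ge\tfrac12e^{-2\lambda_nt}
\end{equation}
for large $n$. In particular $T_n(1/4)\ra\infty$, as the definition of cutoff requires in discrete time.

By (\ref{eq-mix}) and (\ref{eq-order}), each of (iii), (iv) and (v) is equivalent to $\lambda_n\tau_n\ra\infty$. In that case, the same two relations give $T_n(\epsilon)\sim\tau_n\asymp t_n$ and $T_n(\epsilon)-T_n(\delta)=O(1/\ell_{n,1})$. This proves (i) and the final assertions of (2). The implication (i)$\Ra$(ii) holds with $s_n=T_n(1/2)$, $a=1/2$ and $b=2$, because $\Delta_n$ is non-increasing.

Finally, assume (ii). The first condition in Definition \ref{d-pre} and (\ref{eq-gap2}) force $\lambda_ns_n\ra\infty$. The second condition and the upper bound in (\ref{eq-bound}) show that $\lambda_n(as_n-\tau_n)$ is bounded above. Hence $\lambda_n\tau_n\ra\infty$.
\end{proof}

\begin{proof}[Proof of \textnormal{(1)}]
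Here $t_n\ell_{n,1}\asymp1$, so $\lambda_nt_n\asymp1$ and $\lambda_n\tau_n=O(1)$ by (\ref{eq-order}). In continuous time, (\ref{eq-gap2}) needs no assumption on $k_n$, so the preceding paragraph rules out a pre-cutoff. Put $c_1=\eta\inf_n\lambda_nt_n$ and $c_2=\sup_n\lambda_nt_n$. By (\ref{eq-gap}) and (\ref{eq-bound}), there is a constant $c_3$ such that
\[
 \tfrac12e^{-c_2a}\le d^{(c)}_{n,\TV}(at_n)\le c_3e^{-c_1a},\quad\forall\, a>0,\ n\ge1.
\]
Since $u/2\le1-e^{-u}\le u$ on $[0,1]$, the stated bounds hold with $\sigma_1=c_1/2$, $\sigma_2=2c_2$ and $a_0$ large enough.
\end{proof}

\appendix

\section{An auxiliary lemma}

The diameter $\rho$ is defined through words of length exactly $m$. It equals the maximal word length if $id\in E$ and $G$ is nontrivial. In general the two are comparable.

\begin{lem}\label{l-diam}
Let $E$ be a symmetric subset of a nontrivial finite group $G$ with $\rho<\infty$. Let $f$ be the word length and $D=\max f$. Then $D\le\rho\le3D$.
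\end{lem}

\begin{proof}
Clearly $D\le\rho$. If $|f(xs)-f(x)|=1$ for all $x\in G$ and $s\in E$, then $f$ has constant parity on $E^\rho=G$. This is impossible, because $f$ takes both values $0$ and $1$. So $f(xs)=f(x)$ for some $x$ and $s$, and $id=xs(xs)^{-1}\in E^{2f(x)+1}$. Since also $id\in E^2$, we get $id\in E^m$ for every $m\ge2D$. Therefore each $y\in G$ lies in $E^{f(y)}E^{3D-f(y)}=E^{3D}$.
\end{proof}

\end{document}
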